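# Weak Phase γ and All Strong Phases from CP Averaged B → ππ, πK and KK̄ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in the SU(3) limit the CP-averaged rates of $B\to\pi\pi,\ \pi K,\ K\bar K$ determine the weak phase $\gamma$ with no CP asymmetry as input and no topology neglected. Color-suppressed, exchange, annihilation and rescattering amplitudes are arbitrary, and the electroweak penguins $Q_{9,10}$ are kept. Ten rates satisfy one explicit equation for $\gamma$, and no nine rates can determine it. For generic amplitudes the fifteen rates fix $\cos\gamma$ uniquely. They also fix all strong phases, and hence all direct CP asymmetries, up to one common sign. If a finite ambiguity is accepted, one may omit either the rate of $B_s\to\bar K^0\pi^0$, or the value of $|V_{ub}/V_{cb}|$, or the relative normalization of the $\Delta S=0$ and $\Delta S=1$ amplitudes. Present data are not precise enough for a numerical value of $\gamma$ from this method.

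---

In the standard model (SM), CP violation in quark decays is governed by one phase of the Cabibbo–Kobayashi–Maskawa (CKM) matrix. The angle $\gamma$ of the unitarity triangle is known to a few degrees from the tree decays $B\to DK$. Charmless $B$ decays probe the same angle through tree–penguin interference, so comparing the two tests for new physics in loops. The difficulty is to separate $\gamma$ from the hadronic amplitudes.

Flavor SU(3) has long been used for this purpose. Gronau, Hernández, London and Rosner [1] observed that, if annihilation is neglected, it can give weak phases without an observation of CP violation. Wu and Zhou [2] extracted $\gamma$ and a strong phase $\delta$, with a twofold ambiguity, from four CP-averaged branching ratios. They omitted electroweak penguins (EWP) and annihilation, kept a single penguin amplitude, and took $C/T$ from theory. Subsequent analyses included the EWP, while neglecting annihilation [3] or calculating the amplitudes [4]. With weaker assumptions, CP-averaged rates have given bounds [5–8].

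The determinations that retain rescattering [9–12] need CP asymmetries. The closest to ours is that of Gronau and Pirjol [9], who use one of the amplitude triangles below with separate $B$ and $\bar B$ rates. The recent global fits [13–16] also use asymmetries. To our knowledge it has not been shown whether the CP-averaged rates alone fix $\gamma$ once all topologies are kept. Counting parameters does not decide this: the four rates of a U-spin pair contain four unknowns, yet do not determine $\gamma$ [17].

There are sixteen decays to two pions or kaons. Isospin relates the two $B_s\to\pi\pi$ rates, which leaves fifteen. The compilation in Ref. [13] has measurements of all of them except $B_s\to\bar K^0\pi^0$. We shall refer to the following (in units of $10^{-6}$):

$$
\begin{aligned}
Br(B^0\to\pi^+\pi^-)&=5.15\pm0.19, & Br(B_s\to K^-\pi^+)&=5.90^{+0.87}_{-0.76},\\
Br(B^0\to\pi^0\pi^0)&=1.55\pm0.16, & Br(B^0\to K^+K^-)&=0.080\pm0.015 .
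\end{aligned}\tag{1}
$$

In this paper we solve the problem for the general SU(3) amplitudes, which have thirteen real hadronic parameters [3,13]. We neglect only SU(3) breaking, the small Wilson coefficients $c_{7,8}$, and CKM corrections of relative order $\lambda^4$. We shall prove four statements.

**(i)** Ten CP-averaged rates determine $\gamma$ up to a finite ambiguity, through Eq. (12) below.

**(ii)** The fifteen rates determine $\cos\gamma$ uniquely. They determine the hadronic amplitudes up to an overall phase and a simultaneous complex conjugation.

**(iii)** The phase $\gamma$ is still determined, up to a finite ambiguity, if any one of three inputs is unknown: the rate of $B_s\to\bar K^0\pi^0$, the ratio $r=|V_{ub}/V_{cb}|$, or a common factor $\xi$ in all $\Delta S=1$ amplitudes.

**(iv)** Any nine rates leave a whole interval of $\gamma$ allowed.

The statements hold *generically*, that is, outside a set of measure zero in the space of the unknowns. CP-averaged rates are invariant under $\gamma\to-\gamma$ and under conjugation of the hadronic amplitudes, so the ambiguities in (ii) cannot be reduced. We take $0\le\gamma\le\pi$.

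We begin with the decay amplitudes. For $q=d,s$ let $\lambda_u=V_{ub}^*V_{uq}$, and define $\lambda_c$ and $\lambda_t$ likewise. Let $Q_1=(\bar bu)(\bar uq)$ and $Q_2=(\bar bq)(\bar uu)$, with $V-A$ currents, and $Q_\pm=(Q_1\pm Q_2)/2$. Up to SU(3) triplets, $Q_9=\frac32Q_2$ and $Q_{10}=\frac32Q_1$. The effective Hamiltonian is therefore [6,18]

$$
H\propto(c_1+c_2)(\lambda_u-\kappa_+\lambda_t)\,Q_++(c_1-c_2)(\lambda_u+\kappa_-\lambda_t)\,Q_-+\text{triplets},
\qquad \kappa_\pm=\frac32\,\frac{c_9\pm c_{10}}{c_1\pm c_2}\simeq-0.013 .\tag{2}
$$

The resulting EWP–tree relations are exact under our assumptions. Their accuracy beyond this limit is debated [16,19].

We use the topologies $T,C,E,A,P,PA$ of Ref. [1], with CKM factors and EWP absorbed. Exchanging $Q_1$ and $Q_2$ exchanges $T\leftrightarrow C$ and $E\leftrightarrow A$. Thus $T+C$ and $E+A$ carry the CKM factor of $Q_+$, while $T-C$ and $E-A$ carry that of $Q_-$. The penguins $P$ and $PA$ have arbitrary $\lambda_u$ and $\lambda_c$ parts.

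After eliminating $\lambda_t$, each amplitude is described by a vector $v=(v^u,v^c)\in\mathbb C^2$:

$$
{\cal A}_d(v)=\cos\theta\,e^{i\gamma}v^u-\sin\theta\,v^c,\qquad
{\cal A}_s(v)=\sin\theta\,e^{i\gamma}v^u+\cos\theta\,v^c .\tag{3}
$$

Here $\theta$ is the Cabibbo angle, and $v^u$, $v^c$ include the factors $|V_{ub}|$, $|V_{cb}|$. The CKM factors of $Q_+$ and $Q_-$ correspond to the real vectors

$$
e=(1,-\epsilon),\quad f=(1,\epsilon'),\qquad
\epsilon=\frac{-\kappa_+}{(1+\kappa_+)r},\quad \epsilon'=\frac{-\kappa_-}{(1-\kappa_-)r},\tag{4}
$$

with $\epsilon\approx\epsilon'\approx0.15$. Up to signs, the decays are as follows.

| vector | $\Delta S=0$ | $\Delta S=1$ |
|---|---|---|
| $a=T+C$ | $B^+\to\pi^+\pi^0$ | |
| $x=T+P$ | $B_s\to K^-\pi^+$ | $B^0\to K^+\pi^-$ |
| $n=C-P=a-x$ | $B_s\to\bar K^0\pi^0$ | $B^0\to K^0\pi^0$ |
| $z=E+PA$ | $B^0\to K^+K^-$ | $B_s\to\pi^+\pi^-$ |
| $p=x+z$ | $B^0\to\pi^+\pi^-$ | $B_s\to K^+K^-$ |
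| $n-z$ | $B^0\to\pi^0\pi^0$ | |
| $y=P+A$ | $B^+\to K^+\bar K^0$ | $B^+\to K^0\pi^+$ |
| $a+y$ | | $B^+\to K^+\pi^0$ |
| $w=P+PA$ | $B^0\to K^0\bar K^0$ | $B_s\to K^0\bar K^0$ |

The first six rows contain the ten rates of statement (i).

We write $\langle v\rangle_q$ for the CP average of $|{\cal A}_q(v)|^2$. It equals the branching ratio divided by lifetime and phase space, times 2 for the modes containing neutral pions. The $B_s$ rates are those at decay time zero, which can be obtained from untagged samples [20].

The sum of $T+E=x+z-w$ and $C+A=a+y-x$ is parallel to $e$, and their difference is parallel to $f$. Let $R$ be the real matrix with $Re=-e$ and $Rf=f$. Then $w-x-z=R(a+y-x)$. After fixing the overall phase we have

$$
a=a_0e\quad(a_0>0),\qquad w=Ry+b,\qquad b\equiv z-a+(1-R)x .\tag{5}
$$

The thirteen free parameters are $a_0$ and $x,y,z\in\mathbb C^2$.

It is useful to diagonalize both kinds of rate at once. Equation (3) gives

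$$
\begin{aligned}
\langle v\rangle_d+\langle v\rangle_s&=|v^u|^2+|v^c|^2,\\
\langle v\rangle_d-\langle v\rangle_s&=\cos2\theta\,(|v^u|^2-|v^c|^2)-2\sin2\theta\cos\gamma\,{\rm Re}(v^uv^{c*}).
\end{aligned}\tag{6}
$$

Define $\psi$, with $|\psi|\le\theta$, and the rotated components $v_1,v_2$ by

$$
\begin{gathered}
\tan2\psi=\tan2\theta\cos\gamma,\qquad D=\sqrt{1-\sin^22\theta\sin^2\gamma},\\
v_1=v^u\cos\psi-v^c\sin\psi,\qquad v_2=v^u\sin\psi+v^c\cos\psi .
\end{gathered}\tag{7}
$$

The right sides of Eq. (6) become $|v_1|^2+|v_2|^2$ and $D(|v_1|^2-|v_2|^2)$. Hence

$$
|v_1|^2=\frac{(1+D)\langle v\rangle_d-(1-D)\langle v\rangle_s}{2D},\qquad
|v_2|^2=\frac{(1+D)\langle v\rangle_s-(1-D)\langle v\rangle_d}{2D}.\tag{8}
$$

The positivity of these expressions is the known bound for a single U-spin pair [8]. We use the further fact that each component obeys the linear relations of the table separately. At a given $\gamma$, CP-averaged rates therefore supply two plane triangle constructions, as separate $B$ and $\bar B$ rates would.

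Equation (8) applies also to $a$, since

$$
\langle a\rangle_s=h\,\langle a\rangle_d,\qquad
1+h=\frac{1+\epsilon^2}{\cos^2\theta+\epsilon^2\sin^2\theta+\epsilon\sin2\theta\cos\gamma}.\tag{9}
$$

This is the relation of Neubert and Rosner [6]. Note that $h$ is strictly monotonic in $\gamma$.

In the rotated basis $e$ and $f$ have polar angles $\psi-\arctan\epsilon$ and $\psi+\arctan\epsilon'$, and

$$
R=\frac1{e_1f_2-e_2f_1}\begin{pmatrix}-(e_1f_2+e_2f_1)&2e_1f_1\\-2e_2f_2&e_1f_2+e_2f_1\end{pmatrix}.\tag{10}
$$

Since $\psi$ is strictly monotonic in $\gamma$, an entry of $R$ vanishes for only finitely many $\gamma$. We count these values, and $\gamma=0,\pi/2,\pi$, as nongeneric. At all other values $a_1$ and $a_2$ are real and nonzero, $D<1$, and $dD/d\gamma\ne0$.

We now derive statement (i). For $j=1,2$, Eqs. (8) and (9) express the following quantities through $\gamma$ and the rates:

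$$
\begin{aligned}
\mu_j&=\tfrac12(|a_j|^2-|n_j|^2-|x_j|^2), & N_j&=|n_j|^2|x_j|^2-\mu_j^2,\\
\nu_j&=\tfrac12(|p_j|^2-|z_j|^2-|x_j|^2), & Z_j&=|z_j|^2|x_j|^2-\nu_j^2 .
\end{aligned}\tag{11}
$$

The triangles $a_j=x_j+n_j$ and $p_j=x_j+z_j$ share the side $x_j$. They give

$$
n_jx_j^*=\mu_j+i\sigma_j\sqrt{N_j},\qquad z_jx_j^*=\nu_j+i\tau_j\sqrt{Z_j},\qquad \sigma_j,\tau_j=\pm1 .
$$

This fixes ${\rm Re}(n_jz_j^*)$, and with it the $\pi^0\pi^0$ rate:

$$
\boxed{\;
\langle n\rangle_d+\langle z\rangle_d-\langle n-z\rangle_d
=(1+D)\,\frac{\mu_1\nu_1+\sigma_1\tau_1\sqrt{N_1Z_1}}{|x_1|^2}
+(1-D)\,\frac{\mu_2\nu_2+\sigma_2\tau_2\sqrt{N_2Z_2}}{|x_2|^2}\;}\tag{12}
$$

Apart from the signs, the only unknown in Eq. (12) is $\gamma$. Conversely, take any root with $a_j\neq0$, $|x_j|^2>0$ and $N_j,Z_j\ge0$. Substitution shows that the amplitudes

$$
a_0^2=\frac{\langle a\rangle_d}{\langle e\rangle_d},\qquad
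x_j=\frac{|x_j|^2+\mu_j-i\sigma_j\sqrt{N_j}}{a_0e_j},\qquad
z_j=x_j\,\frac{\nu_j+i\tau_j\sqrt{Z_j}}{|x_j|^2}\tag{13}
$$

reproduce all ten rates. So Eq. (12) and these inequalities contain all the information in the ten rates.

It remains to show that $\gamma$ does not cancel from Eq. (12). Where $N_j,Z_j>0$, Eq. (13) makes $\gamma$ and the nine rates other than $\pi^0\pi^0$ local coordinates for $\chi\equiv(\gamma,a_0,x,z)$. Approach a point with $z_1=tx_1$, where $t$ is real and $t\ne0,-1$, while $N_1,N_2,Z_2$ stay positive. At this point $Z_1=0$ and

$$
dZ_1=|x_1|^2\left[(1+t)\,d|z_1|^2+t(1+t)\,d|x_1|^2-t\,d|p_1|^2\right].\tag{14}
$$

At fixed rates, $\partial|v_1|^2/\partial D=(|v_2|^2-|v_1|^2)/2D$. Therefore

$$
\frac{\partial Z_1}{\partial D}=\frac{|x_1|^2\,|z_2-tx_2|^2}{2D}>0,\qquad \frac{\partial Z_1}{\partial h}=0 .\tag{15}
$$

The derivatives of $\sqrt{Z_1}$ with respect to $D$, to $\gamma$, and to each of the six rates of $x,z,p$ thus diverge. All other contributions to the derivatives of Eq. (12) stay bounded. Approaching $n_1=tx_1$ instead gives the same result for $\langle n\rangle_d$, $\langle n\rangle_s$ and $\langle a\rangle_d$.

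Hence the Jacobian of the ten rates with respect to $\chi$ is not identically zero. Neither is the Jacobian of any nine of them with respect to $(a_0,x,z)$.

Here and below we use a standard fact about an analytic map between connected domains of equal dimension. If its Jacobian is not identically zero, then the Jacobian vanishes only on a null set, and images and preimages of null sets are null. For a generic point, *all* points with the same image therefore avoid any prescribed null set. In particular they are isolated. They are finite in number because our equations are algebraic. This proves (i).

To remove the remaining ambiguity we turn to the other five rates,

$$
F_\chi(y)=\big(\langle y\rangle_d,\ \langle y\rangle_s,\ \langle a+y\rangle_s,\ \langle w\rangle_d,\ \langle w\rangle_s\big).\tag{16}
$$

Define $g={\rm Re}(y_1y_2^*)$ and the real linear forms

$$
\ell_0=(1-D)a_1{\rm Re}\,y_1+(1+D)a_2{\rm Re}\,y_2,\qquad
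\ell_j=\frac{{\rm Re}[b_j^*(Ry)_j]}{R_{j1}R_{j2}}\quad(j=1,2).\tag{17}
$$

Then

$$
\begin{aligned}
\langle a+y\rangle_s&=\langle a\rangle_s+\langle y\rangle_s+\ell_0,\\
|w_j|^2&=R_{j1}^2|y_1|^2+R_{j2}^2|y_2|^2+|b_j|^2+2R_{j1}R_{j2}(g+\ell_j).
\end{aligned}\tag{18}
$$

At fixed $\chi$, the five rates are thus affinely equivalent to $|y_1|^2$, $|y_2|^2$, $\ell_0$, $g+\ell_1$ and $g+\ell_2$.

We may use $b$ in place of $z$ as a free parameter. Generically $b_1$, $b_2$ and $b_1/b_2$ are not real. The solutions of $\ell_1=\ell_2=0$ are $y=R\,(it_1b_1,\,it_2b_2)$ with real $t_j$. The form $\ell_0$ does not vanish on this whole plane, because ${\rm Im}\,b_j\neq0$. So the three forms are independent, and their common kernel is spanned by one vector $k$. Its components satisfy

$$
k_j=i(R_{j1}t_1b_1+R_{j2}t_2b_2)\ne0,\qquad j=1,2,\tag{19}
$$

since $b_1/b_2$ is not real. We need two consequences.

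*(A) On any real two-plane containing $k$, the forms $\delta y\mapsto{\rm Re}(y_1^*\delta y_1)$ and $\delta y\mapsto{\rm Re}(y_2^*\delta y_2)$ are independent for generic $y$.*

Indeed, let $k,k'$ be a basis of the plane. Dependence for all $y$ would mean

$$
\frac{{\rm Re}(y_1^*k_1')}{{\rm Re}(y_1^*k_1)}=\frac{{\rm Re}(y_2^*k_2')}{{\rm Re}(y_2^*k_2)} .
$$

The two sides depend on different variables, so both equal one real constant. Then $k'$ is a real multiple of $k$, a contradiction.

*(B) For generic $\chi$, the map $F_\chi$ has generic rank four and a rational inverse on its image. That is, the four real coordinates of $y$ are real rational functions of the five rates.*

To see this, apply (A) to the plane $\ell_0=\ell_1-\ell_2=0$. It shows that $|y_1|^2$, $|y_2|^2$, $\ell_0$ and $\ell_1-\ell_2$ have a nonzero Jacobian. The field $\mathbb R(y)$ of rational functions of the four coordinates is therefore a finite extension of the field $\mathbb K$ which these four functions generate.

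Write $y=\hat y+tk$ with $t$ real and $\hat y\perp k$ in $\mathbb R^4$. The values of $\ell_0,\ell_1,\ell_2$ fix $\hat y$ linearly. The combination $|k_2|^2|y_1|^2-|k_1|^2|y_2|^2$ is of first degree in $t$, with slope $2|k|^2\,{\rm Re}(\hat y_1^*k_1)$. By Eq. (19) this slope is not identically zero on $k^\perp$. Hence $\mathbb K(g,\ell_1)=\mathbb R(y)$.

Now rescale $b\to\rho b$ with real $\rho\ne0$. This leaves $\mathbb K$ unchanged, and the five rates then generate $\mathbb K(g+\rho\ell_1)$. By the primitive element theorem, this field equals $\mathbb K(g,\ell_1)$ for all but finitely many $\rho$. So (B) fails at no more than finitely many points on each generic ray in $b$, and these form a null set.

We can now prove statement (ii). For generic $\chi$, only finitely many $\chi'$ give the same ten rates, and (B) holds for each of them. Fix one such $\chi'$, and consider the set of $y$ for which

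$$
F_{\chi'}(y')=F_\chi(y)\quad\text{for some }y'.\tag{20}
$$

This set is semialgebraic, so it is either null or contains an open set. In the first case a generic $y$ excludes $\chi'$. We show that the second case forces $\chi'$ to be $\chi$ or its complex conjugate.

Let $G$ be the rational inverse of $F_{\chi'}$, and let $\Delta$ be its denominator. The set where $\Delta(F_{\chi'}(y'))=0$ has dimension at most three. Its image cannot contain the four-dimensional image of an open set under $F_\chi$, so $\Delta(F_\chi(y))$ is not identically zero. Consequently Eq. (20) holds with $y'=G(F_\chi(y))$ on an open set. It is then an identity between rational functions, and holds on a dense set of $y$.

Let $y\to0$ within this dense set. By Eq. (6), $|y'|^2=\langle y\rangle_d+\langle y\rangle_s=|y|^2$, so $y'\to0$ as well. By continuity,

$$
F_{\chi'}(0)=F_\chi(0).\tag{21}
$$

The third entry of Eq. (21) reads $h(\gamma')\langle a\rangle_d=h(\gamma)\langle a\rangle_d$. Since $h$ is strictly monotonic, $\gamma'=\gamma$.

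The two solutions can now differ only in the signs in Eq. (13). The two square-root terms of Eq. (12) are generically nonzero and unequal in size, so both products $\sigma_j\tau_j$ are fixed. Reversing $\sigma_j$ and $\tau_j$ together conjugates $x_j$ and $z_j$.

Up to overall conjugation, it remains to exclude the conjugation of the second components alone. Write

$$
b_1=\tilde b-R_{12}x_2,\qquad \tilde b=z_1-a_1+(1-R_{11})x_1 .
$$

This partial conjugation changes $|b_1|^2$ by $4R_{12}\,{\rm Im}\,\tilde b\;{\rm Im}\,x_2$, which is generically nonzero. The last two entries of Eq. (21) forbid such a change. Thus $\chi$ is unique up to conjugation, and (B) then gives $y$. This proves (ii).

The EWP are essential to this uniqueness. For $\epsilon=\epsilon'=0$, the replacement $\gamma\to\pi-\gamma$, $v^c\to-v^c$ would leave all fifteen rates unchanged. This is the counterpart of the twofold ambiguity in Ref. [2].

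For statement (iii), hold the available rates of the first group fixed. In each of the three cases their solutions form a curve near a generic point. We first check that the curve can be parametrized by $\zeta=\xi^2h\langle a\rangle_d$, the value of the $K^+\pi^0$ entry at $y=0$. Here $\xi=1$ in the first two cases.

- If $\langle n\rangle_d$ is unknown, the other nine rates fix $(a_0,x,z)$ locally at each $\gamma$, as shown after Eq. (15). The claim follows from $dh/d\gamma\neq0$.
- If $r$ is unknown, $(D,h)$ are local coordinates for $(\gamma,r)$, because $D$ depends only on $\gamma$ and $\partial h/\partial\epsilon\propto e_1e_2\ne0$. By Eq. (15), Eq. (12) can be solved locally for $D$ as a function of $h$.
- If $\xi$ is unknown, Eq. (8) shows that, up to positive factors, $Z_1$ and $Z_2$ depend on $(\gamma,\xi)$ only through $m_1=\xi^2\frac{1+D}{1-D}$ and $m_2=\xi^2\frac{1-D}{1+D}$, respectively. Varying $\gamma$ at fixed $\zeta$ changes $m_1/m_2$, hence at least one $m_j$. By Eq. (15) or its analogue for $j=2$, Eq. (12) has a nonzero derivative in this direction near $Z_j=0$. It can therefore be solved locally for $\gamma$ as a function of $\zeta$.

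It now suffices to show that the other five rates have a nonzero Jacobian in $(y,\zeta)$ at some point. At $y=0$, the differentials of the last three rates in Eq. (16) are independent, because $\ell_0,\ell_1,\ell_2$ are. Their common kernel is a two-plane that contains $(k,0)$ but not $(0,1)$. It therefore projects one-to-one onto a plane of $\delta y$ containing $k$.

Put $y=ty^0$ and let $t\to0$. The differentials of $\langle y\rangle_d$ and $\langle y\rangle_s$, divided by $t$, tend to independent combinations of the two forms in (A), taken at $y^0$. For generic $y^0$ the Jacobian is thus a nonzero constant times $t^2$, up to $O(t^3)$. This proves (iii). In particular, the fourteen rates already measured suffice in principle.

We next prove statement (iv). For the four modes of Ref. [2] it is immediate: they involve the independent vectors $p,a,x,y$ and can be fitted at every $\gamma$. In general, we show that any nine rates generically have independent differentials with respect to the hadronic parameters. The implicit function theorem then reproduces their values at all nearby $\gamma$.

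Suppose instead that some nine rates have dependent differentials everywhere. Fix a generic $\chi$ and positive weights $L,\omega_0,\omega_1,\omega_2$. Choose $y$ to minimize

$$
L\big(\langle y\rangle_d+\langle y\rangle_s\big)+\omega_0\langle a+y\rangle_s+\omega_1\langle w\rangle_d+\omega_2\langle w\rangle_s .\tag{22}
$$

For large $L$ one has $y=\hat y/L+O(L^{-2})$. As the $\omega$'s vary, $\hat y$ covers an open subset of $k^\perp$, so ${\rm Re}(\hat y_1^*k_1)\ne0$ for almost all of them. The $y$-gradients of the last three rates tend to a basis of $k^\perp$, while $L\nabla|y_1|^2$ tends to a vector outside $k^\perp$. The five gradients therefore have rank four. Their only linear relation is the stationarity condition of (22), whose coefficients are all nonzero.

The first ten rates do not contain $y$, and any nine of them are independent. The assumed dependence must therefore involve all five rates (16), with the coefficients in (22), and at most four of the first ten. Let $\mathcal V$ be the span of the differentials of those four. Letting $L\to\infty$ and varying the $\omega$'s shows that

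$$
da_0,\quad d|b_1|^2,\quad d|b_2|^2\ \in\ \mathcal V .\tag{23}
$$

These three forms are independent, and they vanish on the plane $\delta a_0=\delta x=0$, $\delta z_j=it_jb_j$ with real $t_j$. Since $\dim\mathcal V\le4$, the restriction of $\mathcal V$ to this plane has dimension at most one.

On the other hand, $d|b_1|^2$ and $d|b_2|^2$ have independent $z$ parts. So at least two of the four rates are among $\langle z\rangle_{d,s}$, $\langle p\rangle_{d,s}$ and $\langle z-n\rangle_d$. On the plane, their differentials are

$$
d\langle v\rangle_{d,s}=(1\pm D)\,t_1\,{\rm Im}[b_1^*(v-b)_1]+(1\mp D)\,t_2\,{\rm Im}[b_2^*(v-b)_2],\tag{24}
$$

where $v-b=Rx+a-x,\ Rx+a,\ Rx$ for $v=z,\ p,\ z-n$, respectively.

For the same $v$, the $d$ and $s$ forms are not proportional, since $D\neq0$. For different $v$, the components $(v-b)_1$ generically have nonreal ratios, because $x_1$ and $(Rx)_1$ are independent and $a_1\ne0$. The coefficients of $t_1$ then vanish at different phases of $b_1$, so these forms are not proportional for generic $b$ either. The restriction of $\mathcal V$ thus has dimension two. This contradiction proves (iv).

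Let us now consider the strong phases and CP asymmetries. Once the vectors are known, the phase $\delta$ of Ref. [2], defined by ${\cal A}=\lambda_u T+\lambda_tP$ and $\delta=\arg(T/P)$, is

$$
\delta=\arg\left(1-\frac{v^u}{r\,v^c}\right).\tag{25}
$$

Here $v=x$ for $K^+\pi^-$ and $v=p$ for $\pi^+\pi^-$. The two phases are obtained separately and need not be equal. From Eq. (3), the direct asymmetry of every mode is

$$
a_{CP}=\frac{|\bar{\cal A}|^2-|{\cal A}|^2}{|\bar{\cal A}|^2+|{\cal A}|^2}
=\mp\,\frac{\sin2\theta\,\sin\gamma\;{\rm Im}(v_1v_2^*)}{\langle v\rangle_{d,s}},\tag{26}
$$

with the upper sign for $\Delta S=0$. A single U-spin pair gives only $|v_1|$ and $|v_2|$, and hence the upper bound on $|a_{CP}|$ found by Fleischer [7]. By (ii), the fifteen rates give the value of every direct asymmetry, up to one common sign. The observed sign in $B^0\to K^+\pi^-$ fixes that choice, after which every measured direct asymmetry tests the solution.

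The finite determination also survives *known* SU(3) breaking. Suppose each amplitude remains a known linear combination of the same seven complex parameters. Let the coefficients depend analytically on given breaking parameters, such as ratios of decay constants and form factors. The Jacobians in (iii) are analytic in these parameters and are not identically zero at the symmetric point. So (iii) holds for all nearby values of the breaking parameters, and for almost all others. We have not proved uniqueness in this setting, and unknown breaking beyond the factor $\xi$ is not controlled.

The present data do not allow a useful numerical application. The right side of Eq. (12) is at most $2\sqrt{\langle n\rangle_d\langle z\rangle_d}$ in magnitude, which by Eq. (1) is about $1\times10^{-6}$ in units of branching ratio. The $\pi^0\pi^0$ and $\bar K^0\pi^0$ rates, with their SU(3) corrections, would have to be known to a small fraction of this. Equation (1) also gives

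$$
\langle p\rangle_d-\langle x\rangle_d-\langle z\rangle_d\approx(-0.8\pm0.8)\times10^{-6},
$$

while the triangle inequality allows about $\pm1.4\times10^{-6}$. The shape of this triangle is therefore barely measured. Moreover, exact SU(3) is in $3.6\sigma$ tension with the combined rates and asymmetries [13]. For these reasons we quote no value of $\gamma$, and we claim no gain in precision over methods that use asymmetries.

In conclusion, the extraction of $\gamma$ and $\delta$ from CP-averaged rates proposed in Ref. [2] can be carried out in the SU(3) limit without assuming anything about the size or phase of any topology. Ten rates give the explicit equation (12), and ten is the smallest possible number. The fifteen rates generically leave only the sign of $\gamma$ and the common sign of the strong phases undetermined, and no CP-averaged rate can fix either. A numerical application needs better $B_s$ and annihilation-dominated rates, together with control of SU(3) breaking at the same level.
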